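\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\tG}{\mathtt{G}}
\newcommand{\tth}{\mathtt{h}}
\newcommand{\ent}{\mathrm{H}}
\newcommand{\err}{\mathfrak{E}}
\newcommand{\bha}{\mathfrak{B}}
\newcommand{\mse}{\mathfrak{M}}
\newcommand{\PB}{\mathrm{P}_{\mathrm{B}}^{\mathrm{ML}}}
\newcommand{\Pb}{\mathrm{P}_{\mathrm{b}}^{\mathrm{MAP}}}

\begin{document}

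\title[The Stability Condition under MAP Decoding]{A Short Proof of the Stability
Condition for Low-Density Parity-Check Codes under MAP Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Urbanke proved that a low-density parity-check ensemble has nonvanishing block
error probability under maximum \textit{a posteriori} decoding whenever
$\bha(\cc)\lambda'(0)\rho'(1)>1$, where $\bha(\cc)$ is the Bhattacharyya parameter of a
binary-input memoryless output-symmetric channel. They obtained the same conclusion for
the bit error probability on the binary symmetric channel, under a further hypothesis on
maximum matchings.

We give short proofs of both results, in stronger forms. Counting cycles of one fixed
length shows that the block error probability tends to one. The chain rule, applied after
deleting a small fraction of the checks, shows that the bit error probability stays
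positive on every such channel, with no further hypothesis. As a consequence, the
heavy-tail Poisson and right-regular sequences are not universal under any decoder.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The stability condition of Richardson, Shokrollahi and Urbanke~\cite{RSU01} is a basic
constraint in the design of low-density parity-check (LDPC) codes. If the degree
distribution pair $(\lambda,\rho)$ and the binary-input memoryless output-symmetric (BMS)
channel $\cc$ satisfy
\begin{equation}\label{eq:unstable}
\bha(\cc)\,\lambda'(0)\rho'(1)>1,
\end{equation}
then belief propagation (BP) cannot drive the error probability to zero. It is natural to
ask whether maximum \textit{a posteriori} (MAP) decoding fails as well.

Several special cases were settled first. Decreusefond and Z\'emor~\cite{DZ97} treated
cycle codes of regular graphs on the binary symmetric channel (BSC) by percolation on
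trees; see Nelson and van Zwam~\cite{NvZ15} for general graphs. M\'easson, Montanari and
Urbanke~\cite{MMU08} treated the binary erasure channel (BEC) through the graph formed by
the erased bits of degree two. Kumar \textit{et al}.~\cite{KYMP14} related the stability
threshold to a potential threshold, and the latter to the MAP threshold. Their second
step rests on interpolation bounds~\cite{Mon05}, and requires even check degrees unless
the channel is the BEC or the Gaussian channel.

The general case is due to Liu and Urbanke~\cite{LU18,LU21}. They showed that
\eqref{eq:unstable} keeps the block error probability away from
zero~\cite[Theorem~4.8]{LU21}. Their proof explores the Tanner graph and the noise
together for linearly many stages, controls the residual degree distribution and the
fluctuations of the exploration, and closes a long cycle of negative weight. Their
bitwise result~\cite[Theorem~4.14]{LU21} concerns the BSC, and assumes that a maximum
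matching in a certain graph of noise patterns covers a set of nonvanishing probability.
We will see that neither long cycles nor matchings are needed: it is enough to look at
subgraphs whose size does not grow with the blocklength.

\subsection{Main Results and Outline}

Our main result is the following; the notation is recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $(\lambda,\rho)$ be a design degree distribution pair and let $\cc$ be a BMS channel
such that \eqref{eq:unstable} holds. Then, as the blocklength $n$ tends to $\infty$,
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\lim\PB=1$;
\item $\liminf\Pb(v)>0$ for a variable node $v$ of degree two, and $\liminf\Pb>0$.
\end{enumerate}
In particular, for an ordered and complete family of BMS channels, the blockwise and the
bitwise MAP thresholds are both at most the stability threshold.
\end{theorem}

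The two parts are proved independently, and either one implies
\cite[Theorem~4.8]{LU21}. No result of \cite{LU21} is used in their proofs.

\begin{enumerate}[nosep,leftmargin=*]
\item[--] \textit{Block error} (Section~\ref{sec:block}). With
$\mu=\lambda'(0)\rho'(1)$, there are about $\mu^l/(2l)$ disjoint cycles through $l$
variable nodes of degree two, and each is decoded wrongly with probability about
$\bha(\cc)^l$. We let first $n$ and then $l$ tend to $\infty$. The cycle count is
classical~\cite{Bol80}, and the same cycles govern the error floor below the
threshold~\cite{Mon06,RU08}. We only observe that they also decide the question above it.

\item[--] \textit{Bit error} (Section~\ref{sec:bit}). Deleting a fraction $\delta$ of the
checks changes the conditional entropy by $O(\delta n)$. Instability amplifies this
perturbation, within a bounded distance, to an uncertainty that does not depend on
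$\delta$. We then let $\delta$ tend to $0$. This transfer from BP to MAP decoding is the
new step. The amplification is the erasure decomposition argument of~\cite{RSU01}, which
also appears in~\cite{LU21}. Our use of the chain rule is a crude form of the area
theorem (see~\cite{MMU08}), and the deleted checks play the part of the ghost field in
percolation~\cite{AB87}.

\item[--] \textit{Universality} (Section~\ref{sec:univ}). The bitwise bound is explicit
enough to be uniform along the heavy-tail Poisson and right-regular sequences. This
gives the non-universality conclusions of~\cite{LU21}, even under MAP decoding.
\end{enumerate}

\subsection{Preliminaries}\label{sec:prelim}

We work in the setting of \cite{LU21} and refer to~\cite{RU08} for background.

\subsubsection{Degree Distributions}
The Tanner graph $\tG$ has $n$ variable nodes and $M$ edges, and is formed by matching
the $M$ variable sockets to the $M$ check sockets uniformly at random. The degrees are
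bounded, and their distributions from an edge perspective converge to
$\lambda(x)=\sum_i\lambda_ix^{i-1}$ and $\rho(x)=\sum_i\rho_ix^{i-1}$. Let $V_2$ be the
set of variable nodes of degree two, and let $d_a$ be the degree of check node $a$. Then
\begin{equation}\label{eq:degrees}
\frac{2|V_2|}{M}\to\lambda_2=\lambda'(0),\qquad
\frac1M\sum_a d_a(d_a-1)\to\rho'(1),\qquad \frac{|V_2|}{n}\to L_2 .
\end{equation}
We write $\mu=\lambda_2\rho'(1)$. Under \eqref{eq:unstable}, both $\lambda_2$ and $L_2$
are positive.

\subsubsection{BMS Channels}
A BMS channel is described by its $L$-density $\sa$, the law on $(-\infty,\infty]$ of the
log-likelihood ratio when the bit $0$ is sent. It satisfies
$\sa(-\dd y)=\ee^{-y}\sa(\dd y)$ on $\mathbb{R}$. The entropy, Bhattacharyya and error
probability functionals are
\[
\ent(\sa)=\int\log_2(1+\ee^{-y})\,\sa(\dd y),\quad
\bha(\sa)=\int\ee^{-y/2}\,\sa(\dd y),\quad
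\err(\sa)=\frac12\int\ee^{-(|y|+y)/2}\,\sa(\dd y).
\]
The variable-node and check-node convolutions are $\varoast$ and $\boxast$, and
$\rho^{\boxast}(\sa)=\sum_i\rho_i\sa^{\boxast(i-1)}$. The useless channel $\Delta_0$ is
the identity for $\varoast$. The perfect channel $\Delta_\infty$ is the identity for
$\boxast$ and is absorbing for $\varoast$. We abbreviate
\[
[x]\sa=x\,\sa+(1-x)\Delta_\infty ,
\]
so that $[x]\Delta_0$ is the BEC with erasure probability $x$. We write $\sa\succeq\bb$
if $\sa$ is degraded with respect to $\bb$. Section~\ref{sec:bit} uses three textbook
facts~\cite[Chapters~2 and~4]{RU08}.
\begin{enumerate}[label=(F\arabic*),nosep]
\item Degradation is preserved by $\varoast$, $\boxast$ and mixtures, and the three
functionals are nondecreasing under degradation. Moreover,
$\Delta_0\succeq\sa\succeq\Delta_\infty$ for every $\sa$.
\item (Erasure decomposition.) Every $\sa$ satisfies $\sa\succeq[2\err(\sa)]\Delta_0$.
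\item On a Tanner graph without cycles, BP computes the posterior log-likelihood ratios
exactly. Given the all-zero codeword, the message densities combine by $\varoast$ at
variable nodes and by $\boxast$ at check nodes.
\end{enumerate}

For the channel $\cc$ we put $\omega_l=2\err(\cc^{\varoast l})\leq1$. Thus $\omega_l/2$
is the optimal error probability of the repetition code of length $l$. The following
estimate is standard.

\begin{lemma}\label{lem:rep}
If $\theta\,\bha(\cc)>1$, then $\theta^l\omega_l/l\to\infty$ as $l\to\infty$.
\end{lemma}

\begin{proof}
By symmetry, $Q(\dd y)=\ee^{-y/2}\cc(\dd y)/\bha(\cc)$ is an even probability measure on
$\mathbb{R}$. Since $\int\ee^{y/2}Q(\dd y)<\infty$, it has mean zero and a finite
variance $\tau^2$. If $Z_l$ is the sum of $l$ independent samples from $Q$, then Jensen's
inequality gives
$\omega_l=\bha(\cc)^l\,\EE\big[\ee^{-|Z_l|/2}\big]\geq\bha(\cc)^l\ee^{-\tau\sqrt l/2}$.
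\end{proof}

\subsubsection{MAP Decoding}
A uniformly chosen codeword $X$ of $\tG$ is sent through $\cc$, and $Y$ is received. We
denote by $\PB$ the error probability of blockwise MAP decoding, by $\Pb(v)$ that of
bitwise MAP decoding at $v$, and by $\Pb$ the mean of $\Pb(v)$ over all $v$. All three
are averaged over $\tG$. Ties are broken uniformly at random, so these probabilities are
unchanged by conditioning on the all-zero codeword.

For a family $\{\cc_\tth\}$ ordered by degradation and indexed by entropy, the blockwise
and bitwise MAP thresholds are the suprema of those $\tth$ for which $\PB\to0$ and
$\Pb\to0$, respectively. The stability threshold is
$\tth^{\mathrm{stab}}=\inf\{\tth\mid\bha(\cc_\tth)\mu>1\}$, or $1$ if this set is empty.
By (F1), every $\tth>\tth^{\mathrm{stab}}$ satisfies \eqref{eq:unstable}. Hence the last
assertion of Theorem~\ref{thm:main} follows from (i) and (ii).

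\section{Stability under MAP Decoding}

\subsection{Lower Bound on Probability of Block Error}\label{sec:block}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)}]
Fix $l\geq2$ and put $\nu=\mu^l/(2l)$. Let $W$ be the number of cycles of $\tG$ that
consist of $l$ nodes of $V_2$ and $l$ check nodes. Such a cycle is specified by a list of
$l$ distinct nodes of $V_2$ and a list of $l$ distinct checks, with an ordered pair of
sockets at every node. By \eqref{eq:degrees} there are
$(1+o(1))(\lambda_2M)^l(\rho'(1)M)^l$ specifications. Each is realized with probability
$(1+o(1))M^{-2l}$, and each cycle has $2l$ of them. Hence $\EE[W]\to\nu$. In the same
way, the expected number of ordered pairs of disjoint cycles tends to $\nu^2$.

If two distinct cycles share a node, their union has some number $k\leq4l$ of edges and
at most $k-1$ nodes. There are $O(n^{k-1})$ possible such unions, each realized with
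probability $O(n^{-k})$. So the expected number of intersecting pairs is $O(1/n)$, and
$\operatorname{Var}(W)\to\nu$. By Chebyshev's inequality, with probability at least
$1-4/\nu-o(1)$ we have $W\geq\nu/2$ and the $W$ cycles are pairwise disjoint.

Fix such a graph. The variable nodes of each cycle form the support of a codeword.
Reveal to the decoder the coset of $X$ modulo the span of these $W$ codewords, which can
only help it. What remains is to decode $W$ independent repetition codes of length $l$,
and this succeeds with probability at most $(1-\omega_l/2)^W$. Therefore
\[
\limsup_{n\to\infty}\,(1-\PB)\leq\frac4\nu+\ee^{-\nu\omega_l/4}.
\]
Lemma~\ref{lem:rep} with $\theta=\mu$ gives $\nu\geq\nu\omega_l\to\infty$ as
$l\to\infty$, which completes the proof.
\end{proof}

\subsection{Lower Bound on Probability of Bit Error}\label{sec:bit}

For a fixed Tanner graph $\tG$, write $\ent(\tG)=\ent(X|Y)$ and
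$\ent_v(\tG)=\ent(X_v|Y)$. Since the channel is symmetric, these entropies do not change
when the code is replaced by one of its cosets. In particular, conditioning on some bits
has the same effect as deleting their variable nodes. The first lemma reduces our task to
a local one.

\begin{lemma}\label{lem:chain}
Let $U\subseteq V$ be sets of variable nodes of $\tG$, and let $D$ be a set of check
nodes. For each $v\in U$, let $A_v\subseteq V$ satisfy $A_v\cap U=\{v\}$, and obtain
$\tG_v$ from $\tG$ by deleting $D$ and all variable nodes outside $A_v$. Then
\[
\sum_{v\in V}\ent_v(\tG)\geq\sum_{v\in U}\ent_v(\tG_v)-|D|.
\]
\end{lemma}

\begin{proof}
Obtain $\tG'$ from $\tG$ by deleting the variable nodes outside $V$, and $\tG''$ from
$\tG'$ by deleting $D$. Subadditivity and conditioning give
$\sum_{v\in V}\ent_v(\tG)\geq\ent(X_V|Y)\geq\ent(\tG')$.

Now let $X$ be a uniform codeword of $\tG''$, and let $S$ be the vector of its parities
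at the checks in $D$. Given $S$, the word $X$ is uniform on a coset of the code of
$\tG'$. Hence
\[
\ent(\tG')+|D|\geq\ent(X|Y,S)+\ent(S)\geq\ent(X_U|Y)
\geq\sum_{v\in U}\ent(X_v|Y,X_{V\setminus A_v})=\sum_{v\in U}\ent_v(\tG_v).
\]
The third inequality is the chain rule, together with
$U\setminus\{v\}\subseteq V\setminus A_v$.
\end{proof}

We next choose constants that do not depend on the number of deleted checks. Take
$\theta$ with $1/\bha(\cc)<\theta<\mu$, and $s\in(0,1)$ with $(1-s)\mu>\theta$. Put
$q=(1-s)\lambda_2$ and $g(x)=1-\rho(1-qx)$. Since $g(0)=0$ and $g'(0)=(1-s)\mu$, there is
an $x_0\in(0,1]$ such that
\begin{equation}\label{eq:slope}
g(x)\geq\theta x\quad\text{for }0\leq x\leq x_0.
\end{equation}
By Lemma~\ref{lem:rep} there is an $l=l(\cc,\theta)$ with $\theta^l\omega_l\geq2$. We set
$\xi=\omega_lx_0>0$ and
\[
\Phi(\sa)=\rho^{\boxast}\big([q](\cc\varoast\sa)\big).
\]
This is one round of density evolution for the check-to-variable messages, when all bits
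of degree at least three and a fraction $s$ of the other bits are known. By (F1), $\Phi$
preserves degradation. The second lemma says that $l$ rounds double any small erasure
probability. Powers of $\Phi$ and $g$ denote iterates.

\begin{lemma}\label{lem:double}
For all $x\in[0,1]$ we have
$\Phi^l\big([x]\Delta_0\big)\succeq\big[\min\{2x,\xi\}\big]\Delta_0$.
\end{lemma}

\begin{proof}
For any $L$-density $\bb$, the density $\Phi([x]\bb)$ is the output of a check node whose
inputs are, independently, $\cc\varoast\bb$ with probability $qx$ and $\Delta_\infty$
otherwise. With probability $g(x)$ at least one input is of the first kind. Replacing all
the other inputs by $\Delta_\infty$ shows that
$\Phi([x]\bb)\succeq[g(x)](\cc\varoast\bb)$. Iterating and then applying (F2), we get
\[
\Phi^l\big([x]\Delta_0\big)\succeq[g^l(x)]\,\cc^{\varoast l}
\succeq[\omega_l\,g^l(x)]\Delta_0 .
\]
Since $g$ is nondecreasing and $\theta>1$, \eqref{eq:slope} gives
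$g(x)\geq\min\{\theta x,x_0\}$ on $[0,1]$, and hence $g^l(x)\geq\min\{\theta^lx,x_0\}$.
Thus $\omega_lg^l(x)\geq\min\{2x,\xi\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)}]
Fix $\delta\in(0,1)$, choose $j\geq1$ with $2^j\delta\geq\xi$, and put $k=jl$.
Independently of each other and of $\tG$, put each node of $V_2$ into $U$ with
probability $s$, and each check node into $D$ with probability $\delta$. We measure
distances in the subgraph induced by $V_2$ and the check nodes. For $v\in U$, let $A_v$
consist of $v$ and the nodes of $V_2\setminus U$ within distance $2k$ of $v$. We apply
Lemma~\ref{lem:chain} with $V=V_2$.

Condition on $v\in U$ and expose the neighborhood of $v$ up to distance $2k+1$. Only
boundedly many sockets are involved. So, as usual in density evolution, the neighborhood
is a tree with probability $1-o(1)$, and its law converges to the following one. The root
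$v$ is adjacent to two checks. Independently, each check has degree $i$ with probability
$\rho_i$ and lies in $D$ with probability $\delta$. Each of its $i-1$ further sockets
leads with probability $q$ to a node of $V_2\setminus U$, and from there to a new check.

In $\tG_v$, a deleted check acts as the message $\Delta_0$ and a deleted variable node as
the message $\Delta_\infty$. A check at distance $2k+1$ has no children left. By (F3),
the message sent towards $v$ by a check at distance $2(k-t)+1$ therefore has density
$\sa_t$, where
\[
\sa_0=[\delta]\Delta_0,\qquad
\sa_{t+1}=\delta\Delta_0+(1-\delta)\Phi(\sa_t)\succeq\Phi(\sa_t).
\]
Applying Lemma~\ref{lem:double} $j$ times gives
$\sa_k\succeq\Phi^{jl}([\delta]\Delta_0)\succeq[\xi]\Delta_0$. Consequently
\[
\lim_{n\to\infty}\EE[\ent_v(\tG_v)\mid v\in U]
=\ent(\cc\varoast\sa_k\varoast\sa_k)\geq\ent\big([\xi^2]\cc\big)=\xi^2\ent(\cc).
\]

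Now take expectations in Lemma~\ref{lem:chain} and divide by $|V_2|$. The nodes of $V_2$
are exchangeable and $\EE|D|\leq\delta M$, so \eqref{eq:degrees} gives, for $v\in V_2$,
\[
\liminf_{n\to\infty}\EE[\ent_v(\tG)]\geq s\,\xi^2\ent(\cc)-2\delta/\lambda_2 .
\]
The left-hand side, $s$ and $\xi$ do not depend on $\delta$, so we may let $\delta\to0$.
Fano's inequality and the concavity of the binary entropy function $h_2$ give
$\EE[\ent_v(\tG)]\leq h_2(\Pb(v))$. With $h_2^{-1}\colon[0,1]\to[0,1/2]$ its inverse, we
conclude that
\begin{equation}\label{eq:bit}
\liminf_{n\to\infty}\Pb(v)\geq h_2^{-1}\big(s\,\xi^2\ent(\cc)\big),\qquad
\liminf_{n\to\infty}\Pb\geq L_2\,h_2^{-1}\big(s\,\xi^2\ent(\cc)\big).
\end{equation}
Both bounds are positive, since \eqref{eq:unstable} forces $\cc\neq\Delta_\infty$.
\end{proof}

The bound on the check degrees was used here only to limit the size of the neighborhood.
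If instead the check degrees are positive and their law from an edge perspective
converges to a probability distribution with $\rho'(1)<\infty$, then this size is bounded
in probability, which is enough. So \eqref{eq:bit} also holds for Poisson check degrees.

\section{Universality}\label{sec:univ}

We now consider a sequence of design pairs $(\lambda_{(N)},\rho_{(N)})$, and write
$\mu_N$ for the corresponding value of $\mu$. The index $N$ is omitted where no confusion
can arise.

\begin{corollary}\label{cor:univ}
Suppose that $\liminf_{N}\bha(\cc)\mu_N>1$, that $\lambda_2^2\rho''(1)$ is bounded, and
that $L_2$ is bounded away from $0$. Then there is an $\eta>0$ such that
$\liminf_{n\to\infty}\Pb\geq\eta$ for all large $N$. The same bound holds for the bit
error probability of any decoder, and in particular for BP.
\end{corollary}

\begin{proof}
Choose $\theta'>\theta>1/\bha(\cc)$ and $s\in(0,1)$ such that $(1-s)\mu_N\geq\theta'$ for
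all large $N$. Let $\sigma>0$ be an upper bound on $\lambda_2^2\rho''(1)$. Taylor's
formula gives $g(x)\geq\theta'x-\sigma x^2/2$, so \eqref{eq:slope} holds with
$x_0=\min\{1,2(\theta'-\theta)/\sigma\}$. Thus $s$ and $\xi$ in \eqref{eq:bit} do not
depend on $N$. Finally, bitwise MAP decoding minimizes the bit error probability.
\end{proof}

\begin{example}\label{exa:seq}
Two well-known sequences achieve capacity on the BEC with erasure probability
$\epsilon\in(0,1)$. With $H$ the $(N-1)$-th harmonic number, the heavy-tail Poisson
sequence~\cite{LMSS01} is
\[
\lambda(x)=\frac1H\sum_{i=1}^{N-1}\frac{x^i}{i},\qquad \rho(x)=\ee^{(x-1)H/\epsilon},
\]
and has $\mu_N=1/\epsilon$. The right-regular sequence~\cite{Sho99} is
\[
\lambda(x)=\frac{\alpha}{1-\pi_N}\sum_{i=1}^{N-1}\frac{\pi_i\,x^i}{i},\qquad
\rho(x)=x^{1/\alpha},\qquad \pi_i=\prod_{j=1}^{i-1}\Big(1-\frac\alpha j\Big),
\]
where $1/\alpha$ is an integer and $\alpha\ln N\to-\ln(1-\epsilon)$. Here
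$\pi_N=\exp(-\alpha H+O(\alpha^2))\to1-\epsilon$, so $\mu_N=1/(1-\pi_N)\to1/\epsilon$.

Both sequences satisfy $\rho''(1)\leq\rho'(1)^2$, so $\lambda_2^2\rho''(1)\leq\mu_N^2$.
Both satisfy $\lambda_{i+1}\leq\lambda_2/i$, so
$L_2=(\lambda_2/2)\big/\sum_i\big(\lambda_{i+1}/(i+1)\big)\geq1/2$. Hence
Corollary~\ref{cor:univ} applies to every channel with $\bha(\cc)>\epsilon$. This
includes the BSC of capacity $1-\epsilon$, because $2\sqrt{p(1-p)}>h_2(p)$ for
$0<p<1/2$. Neither sequence is therefore universal.
\end{example}

In \cite[Theorem~3.2]{LU21}, non-universality is expressed as a lower bound, uniform in
$N$, on the error probability of the variable-to-check \emph{messages}.
Corollary~\ref{cor:univ} concerns the decoded \emph{bits} instead. This change is
necessary: Appendix~\ref{app:msg} shows that the bound for messages fails for the
heavy-tail Poisson sequence. The reason is that the nodes of degree two carry at least
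half of the bits but a vanishing fraction of the edges.

\section{Conclusion}

Above the stability threshold, the failure of MAP decoding can be read off from subgraphs
of bounded size. Short cycles account for the block error probability. Bounded trees
account for the bit error probability, once a few checks have been deleted to start the
instability. We have not tried to optimize the constant in \eqref{eq:bit}.

\appendix

\section{Appendix to Section~\ref{sec:univ}}\label{app:msg}

This appendix is not used in any of the proofs above. Take the heavy-tail Poisson
sequence with $\epsilon=1/2$, and let $\cc$ be the BSC with flipping probability $1/10$.
Then $\bha(\cc)\mu_N=6/5$, and the remaining hypothesis of \cite[Theorem~3.2]{LU21} holds
by \cite[Lemma~3.3]{LU21}. We claim that density evolution,
$\xx_{\ell+1}=\cc\varoast\lambda^{\varoast}(\rho^{\boxast}(\xx_\ell))$, satisfies
\begin{equation}\label{eq:msg}
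\limsup_{\ell\to\infty}\err(\xx_\ell)\leq9/H
\end{equation}
for every initial density. Since $H\to\infty$, no positive lower bound is uniform in $N$.

Let $\mse(\sa)=\int\big(1-\tanh^2(y/2)\big)\sa(\dd y)$. This functional is nondecreasing
under degradation, and $1-\mse$ is multiplicative under $\boxast$. By symmetry,
$2\err(\sa)$ and $\bha(\sa)$ are the integrals against $\sa$ of $1-|\tanh(y/2)|$ and
$\sqrt{1-\tanh^2(y/2)}$, respectively. Hence $2\err\leq\mse\leq\bha\leq\sqrt{\mse}$.

Put $\bb=\rho^{\boxast}(\xx_\ell)$ and $K=\exp(2H\,\mse(\xx_\ell))$, so that
$\mse(\bb)=1-1/K$. For every $i\geq1$ we have the two bounds
\[
\mse(\cc\varoast\bb^{\varoast i})\leq\mse(\cc)=0.36,\qquad
\mse(\cc\varoast\bb^{\varoast i})\leq\bha(\bb)^i\leq\ee^{-i/(2K)}\leq2K/i .
\]
Using the first for $i\leq K$ and the second for $i>K$, we obtain
\[
\mse(\xx_{\ell+1})\leq\frac1H\Big(0.36\,(1+\ln K)+\sum_{i>K}\frac{2K}{i^2}\Big)
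\leq0.72\,\mse(\xx_\ell)+\frac5H .
\]
Thus $\limsup_\ell\mse(\xx_\ell)\leq18/H$, and \eqref{eq:msg} follows.

\end{document}
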